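\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[Short proofs for exotic relation modules]{Short proofs for exotic relation modules\\ and homotopy types of 1--relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harlander and Jensen proved that the relation module of the Baumslag--Solitar group $\langle x,y\mid xy^2x^{-1}=y^3\rangle$ on the generators $x,y^4$ is not cyclic. We give a short proof, which uses two commutator relations and a sixth root of unity. The same method, with one $2\times2$ determinant, recovers their infinitely many 2--dimensional homotopy types with trefoil fundamental group and Euler characteristic one. It shows that no two of their complexes are homotopy equivalent.
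\end{abstract}

\maketitle

\section{Introduction}

The fundamental group and the Euler characteristic of a finite 2--complex do not determine its homotopy type (see Dunwoody \cite{Du76} and Nicholson \cite{Ni}). Harlander and Jensen \cite{HJ} obtained examples by realizing non-free relation modules as second homotopy modules. The hard part of this approach is to tell the modules apart, and our aim is to make that part short. We first reprove their theorem on the Baumslag--Solitar group (Theorem~\ref{main}). We then reprove their topological applications (Theorems~\ref{BS} and~\ref{trefoil}), the second in a sharper form.

Given a generating set $\mathbf x$ of a group $G$, write $G=F/R$ with $F$ free on $\mathbf x$. The relation module $M(G,\mathbf x)$ is $R/[R,R]$, with $G$ acting on the left by conjugation. We use its standard description by Fox derivatives (see Brown \cite[II.5.4]{Br}):
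\begin{equation}\label{fox}
M(G,\mathbf x)\cong\Big\{(u_g)\in\bigoplus_{g\in\mathbf x}\Z G\ :\ \sum_{g\in \mathbf x}u_g(g-1)=0\Big\}.
\end{equation}

In the group $G=\langle x,y\mid xy^2x^{-1}=y^3\rangle$ put $z=y^4$. Then
\[
xzx^{-1}=y^6\qquad\text{and}\qquad x^2zx^{-2}=y^9,
\]
so $x$ and $z$ generate $G$. According to Higman, $G$ has no 1--relator presentation on this pair (see Lyndon and Schupp \cite[page 93]{LS}). The obstruction is already present in the relation module.

\begin{thm}[Harlander and Jensen]\label{main}
For $G=\langle x,y\mid xy^2x^{-1}=y^3\rangle$ and $z=y^4$, the $\Z G$--module $M(G,\{x,z\})$ is not cyclic.
\end{thm}

Our proof quotes nothing except \eqref{fox}. For the applications we also need Lyndon's theorem \cite{Ly}: if $G=\langle\mathbf x\mid r\rangle$ and $r$ is not a proper power, then $M(G,\mathbf x)$ is free of rank one on the class of $r$. Equivalently, the presentation complex is aspherical.

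\begin{corollary}\label{stable}
The module $M=M(G,\{x,z\})$ satisfies $M\oplus\Z G\cong\Z G^2$ but is not free.
\end{corollary}

\begin{proof}
We argue as in \cite{HJ}. Adjoining an element to a generating set adds a summand $\Z G$ to the module \eqref{fox}, because the projection to the new coordinate is onto. Hence, by Lyndon's theorem,
\[
M\oplus\Z G\cong M(G,\{x,y,z\})\cong M(G,\{x,y\})\oplus\Z G\cong\Z G^2.
\]
If $M$ were free it would have rank one, and so it would be cyclic.
\end{proof}

From \cite{HJ} we keep the idea of viewing the relation module inside a skew Laurent polynomial ring and bounding the length of a generator by that of a short relation. The proof there needs the absence of zero divisors in $\Z G$ (Brodskii, Howie). It then converts the generator into words and reaches a contradiction through staggered presentations, perfect kernels and an action on a tree. Here these steps are replaced by the inspection of one coefficient in a commutative ring.

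Non-free relation modules for the trefoil group go back to Dunwoody \cite{Du72}. Berridge and Dunwoody \cite{BD} found infinitely many, and \cite{HJ} quotes their result. Passing to a metabelian quotient and dividing by monic polynomials there is their technique; we rely on the accounts of it by Nicholson \cite{Ni} and Thomas \cite{Th}. Related arguments with leading coefficients occur in Artamonov \cite{Ar} and Stafford \cite{St}. Berridge and Dunwoody separate infinitely many of their modules by reduction modulo primes. We localize instead, which separates all of them (Theorem~\ref{distinct}). We have not seen this sharper statement elsewhere.

\section{Some module theory}

Let $G=H\rtimes\langle t\rangle$, where $t$ has infinite order. Each element of $\Z G$ is uniquely a finite sum $\sum\alpha_kt^k$ with $\alpha_k\in\Z H$.

\begin{lemma}\label{ideal}
Suppose that $t$ and $h\in H$ generate $G$, and put $h_k=t^kht^{-k}$. Then $M(G,\{t,h\})$ is isomorphic to the left ideal
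\[
I=\Big\{\sum\alpha_kt^k\in\Z G\ :\ \sum\alpha_k(h_k-1)=0\Big\}.
\]
\end{lemma}

\begin{proof}
In the equation $u(t-1)+v(h-1)=0$ the element $v$ determines $u$, since $t$ has infinite order. So \eqref{fox} identifies the module with $\{v: v(h-1)\in\Z G(t-1)\}$. For $v=\sum\alpha_kt^k$ we have $v(h-1)=\sum\alpha_k(h_k-1)t^k$. This lies in $\Z G(t-1)$ exactly when its coefficients add up to zero.
\end{proof}

Now let $A$ be a commutative domain with an automorphism $\sigma$. We write $\Lambda=A[t^{\pm1}]$ for the skew Laurent polynomial ring in which $tc=\sigma(c)t$ for $c\in A$. Call $\alpha_0+\dots+\alpha_nt^n$ \emph{normalized of length $n$} if $\alpha_0$ and $\alpha_n$ are non-zero. Any non-zero element can be normalized by multiplying it on the left by a power of $t$.

\begin{lemma}\label{ends}
Let $\alpha,\beta\in\Lambda$ be normalized of lengths $n,m$. If $\beta\in\Lambda\alpha$, then $n\le m$, $\alpha_0$ divides $\beta_0$, and $\sigma^{m-n}(\alpha_n)$ divides $\beta_m$.
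\end{lemma}

\begin{proof}
Write $\beta=\gamma\alpha$, and let $\gamma_pt^p$ and $\gamma_qt^q$ be the lowest and highest terms of $\gamma$. As $A$ is a domain, those of $\beta$ are $\gamma_p\sigma^p(\alpha_0)t^p$ and $\gamma_q\sigma^q(\alpha_n)t^{q+n}$. Thus $p=0$ and $q=m-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{ideal} with $t=x$, $h=z$ and $H$ the normal closure of $y$. The elements $h_0=y^4$, $h_1=y^6$ and $h_2=y^9$ commute, so $I$ contains
\[
\rho_1=(y^6-1)-(y^4-1)x\qquad\text{and}\qquad\rho_2=(y^9-1)-(y^4-1)x^2 .
\]
Let $A=\Z[\,y^r:r\in\Q\,]$, which is a commutative domain, and let $\sigma(y^r)=y^{3r/2}$. The relation $xy^2x^{-1}=y^3$ holds in $\Lambda=A[x^{\pm1}]$. So there is a ring homomorphism $\Z G\to\Lambda$ with $x\mapsto x$ and $y\mapsto y$, and it carries $\Z H$ into $A$.

Suppose that $I$ has a single generator, and let $\alpha$ be its image in $\Lambda$. The images of $\rho_1$ and $\rho_2$ lie in $\Lambda\alpha$. In particular $\alpha\ne0$, and after multiplying the generator by a power of $x$ we may assume that $\alpha$ is normalized. Lemma~\ref{ends}, applied to $\rho_1$, gives $\alpha=\alpha_0+\alpha_1x$, where possibly $\alpha_1=0$. Since $\alpha$ comes from $I$,
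\[
\alpha_0(y^4-1)+\alpha_1(y^6-1)=0 .
\]
The same lemma, applied to $\rho_2$, shows that $\alpha_0$ divides $y^9-1$.

Now map $A$ to $\mathbb C$ by $y^r\mapsto\exp(\pi\sqrt{-1}\,r/3)$. Then $y^6-1$ goes to zero and $y^4-1$ does not, so $\alpha_0$ goes to zero. But its multiple $y^9-1$ goes to $-2$, a contradiction.
\end{proof}

The proof works equally well for $\langle x,y\mid xy^mx^{-1}=y^n\rangle$ and $z=y^{m^2}$, where $m,n\geq2$ are coprime. Replace $4,6,9$ by $m^2,mn,n^2$, take $\sigma(y^r)=y^{nr/m}$, and evaluate by $y^r\mapsto\exp(2\pi\sqrt{-1}\,r/(mn))$. For other stably free non-free modules when $n=m\pm1$, see Thomas \cite{Th}.

\section{Some Fox calculus}

This section treats the trefoil group $T=\langle x,y\mid x^2=y^3\rangle$ and is needed only for Theorem~\ref{trefoil}. We begin with one more consequence of Lemma~\ref{ends}, for arbitrary $A$ and $\sigma$.

\begin{lemma}\label{basis}
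Let $J$ be a left ideal of $\Lambda=A[t^{\pm1}]$ such that $\Lambda/J\cong A^2$ as an $A$--module. Then $J$ is principal if and only if $1,t$ is an $A$--basis of $\Lambda/J$.
\end{lemma}

\begin{proof}
Call a normalized element $\alpha$ of length $n$ \emph{monic} if both $\alpha_0$ and $\alpha_n$ are units. In that case $1,t,\dots,t^{n-1}$ is a basis of $\Lambda/\Lambda\alpha$. Indeed, these elements span by division with remainder from both ends, and they are independent by Lemma~\ref{ends}.

Suppose $J=\Lambda\alpha$. For large $N$ the $t^k$ with $|k|<N$ span $\Lambda/J$. Expressing $t^{-N}+t^N$ in terms of them and multiplying on the left by $t^N$ gives a monic element of $J$. So $\alpha\neq0$, and once normalized it is monic by Lemma~\ref{ends}. Its length equals the rank of $\Lambda/J$, which is two. Hence $1,t$ is a basis.

Conversely, if $1,t$ is a basis, then $J$ contains an element $\alpha=\alpha_0+\alpha_1t+t^2$. Left multiplication by $t$ is a semilinear bijection of $\Lambda/J$, so $t,t^2$ is a basis too. This forces $\alpha_0$ to be a unit, so $\alpha$ is monic. The map $\Lambda/\Lambda\alpha\to\Lambda/J$ then takes a basis to a basis, and $J=\Lambda\alpha$.
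\end{proof}

Let $c=x^2=y^3$, a central element of $T$. For $i\geq0$ the elements $X=x^{2i+1}=xc^i$ and $Y=y^{3i+1}=yc^i$ generate $T$, because $X^6Y^{-6}=c$. Put
\[
M_i=M(T,\{x^{2i+1},y^{3i+1}\}).
\]
In terms of $t=xy^{-1}$, $a=yt^{-2}$ and $b=tat^{-1}$, the relation $x^2=y^3$ reads $tyt=y^2$, that is, $tbt^{-1}=a^{-1}b$. Hence $T=H\rtimes\langle t\rangle$, where $H$ is free on $a,b$ and is the commutator subgroup of $T$. We have $t^2at^{-2}=a^{-1}b$ and $t^4at^{-4}=b^{-1}ab^{-1}a^{-1}b$, so
\[
c=(at^2)^3=\lambda t^6,\qquad\text{where }\lambda=ab^{-1}a^{-1}b .
\]
In particular $\lambda$ commutes with $t$. The pair
\[
t=XY^{-1},\qquad h=Yt^{-6i-2}=a\lambda^i
\]
arises from $X,Y$ by a change of basis in the free group. Thus $M_i\cong M(T,\{t,h\})$.

Write $H'=[H,H]$. For $w\in H$ let $\nabla w=(\partial w/\partial a,\partial w/\partial b)$, with entries taken in $\Z[H/H']=\Z[a^{\pm1},b^{\pm1}]$. The rule $\nabla(uw)=\nabla u+u\nabla w$ gives $\nabla\lambda=b^{-1}(b-1,\,1-a)$. For $h_0=a\lambda^i$ and $h_1=b\lambda^i$ it gives
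\[
\nabla h_0=(1,0)+ia\nabla\lambda,\qquad\nabla h_1=(0,1)+ib\nabla\lambda .
\]
The determinant of these two rows is
\[
\Delta_i=1+iab^{-1}(b-1)+i(1-a)=(i+1)-i\,ab^{-1}.
\]

\begin{proposition}\label{unit}
Let $A$ be obtained from $\Z[H/H']$ by inverting a set of non-zero elements that is invariant under conjugation by $t^{\pm1}$. Let $\Lambda=A[t^{\pm1}]$, with $\sigma$ given by conjugation by $t$. Then the $\Lambda$--module $\Lambda\otimes_{\Z T}M_i$ is cyclic if and only if $\Delta_i$ is a unit of $A$.
\end{proposition}

\begin{proof}
Let $\mathfrak h$ be the augmentation ideal of $\Z H$. The $h_k$ generate $H$, so Lemma~\ref{ideal} gives an exact sequence of $\Z H$--modules
\[
0\to M_i\to\Z T\to\mathfrak h\to0,\qquad t^k\mapsto h_k-1 .
\]
The module $\mathfrak h$ is free on $a-1$ and $b-1$, and the coordinates of $w-1$ are the Fox derivatives of $w$ \cite{Fox}. The sequence therefore splits, and it stays exact when we apply $A\otimes_{\Z H}-$. On $\Z T$--modules this functor agrees with $\Lambda\otimes_{\Z T}-$. So $\Lambda\otimes_{\Z T}M_i$ is isomorphic to a left ideal $J$ of $\Lambda$, and $t^k\mapsto\nabla h_k$ defines an $A$--isomorphism $\Lambda/J\cong A^2$. By Lemma~\ref{basis}, $J$ is principal exactly when $\nabla h_0,\nabla h_1$ is a basis of $A^2$.
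\end{proof}

By a \emph{twisted isomorphism} of $\Z G$--modules we mean an additive bijection $f$ with $f(gm)=\theta(g)f(m)$ for some automorphism $\theta$ of $G$.

\begin{thm}\label{distinct}
If $0\le j<i$, there is no twisted isomorphism between $M_i$ and $M_j$.
\end{thm}

\begin{proof}
Define $A$ by inverting the set $S=\{(j+1)-jg: g\in H/H'\}$. Every automorphism of $T$ preserves $H$ and $H'$ and permutes $S$. It therefore induces an automorphism of $\Lambda$, which is the ring $\Z[T/H']$ with $S$ inverted. So twisted isomorphisms preserve the property that $\Lambda\otimes_{\Z T}M$ is cyclic. By Proposition~\ref{unit} the module $M_j$ has this property, because $\Delta_j\in S$. It remains to check that $\Delta_i$ is not a unit of $A$.

Map $\Z[H/H']$ to $\Q$ by $a\mapsto(i+1)/i$ and $b\mapsto1$. This kills $\Delta_i$. If it killed an element of $S$, we would have $j\geq1$ and $(j+1)/j=((i+1)/i)^k$ for some integer $k\geq1$. Comparing denominators would give $j=i^k\geq i$, which is false. So the map extends to $A$, and $\Delta_i$ is not a unit.
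\end{proof}

\section{Topological applications}

The complexes below are those of Harlander and Jensen, who determine their second homotopy modules by a Mayer--Vietoris argument. We read the modules off the boundary map.

\begin{lemma}\label{double}
Let $G=\langle x,y\mid r\rangle$, where $r$ is not a proper power, and let $w_1,w_2$ be words in $x,y$ that generate $G$. Let $K$ be the complex of the presentation
\[
\langle x,y,x',y'\mid r,\ r',\ w_1=w_1',\ w_2=w_2'\rangle,
\]
where a prime means that $x,y$ are replaced by $x',y'$. Then $\pi_1(K)\cong G$, $\chi(K)=1$ and $\pi_2(K)\cong M(G,\{w_1,w_2\})$.
\end{lemma}

\begin{proof}
Since $w_1,w_2$ generate $G$, the relations imply $x=x'$ and $y=y'$, so $\pi_1(K)\cong G$. Counting cells gives $\chi(K)=1-4+4=1$.

Put $Dw=(\partial w/\partial x,\partial w/\partial y)\in\Z G^2$. The module $\pi_2(K)$ consists of the 2--cycles of the universal cover, whose boundary map is
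\[
(u,u',v_1,v_2)\mapsto(u\,Dr+\omega,\ u'Dr-\omega),\qquad\omega=v_1Dw_1+v_2Dw_2 .
\]
By Lyndon's theorem, $u\mapsto u\,Dr$ maps $\Z G$ isomorphically onto the kernel of $\partial(p,q)=p(x-1)+q(y-1)$. Hence $(v_1,v_2)$ extends to a cycle exactly when $\partial\omega=0$, and the extension is unique. As $\partial\omega=v_1(w_1-1)+v_2(w_2-1)$, the claim follows from \eqref{fox}.
\end{proof}

A homotopy equivalence induces a twisted isomorphism of second homotopy modules. This gives both applications.

\begin{thm}\label{BS}
Let $L$ be the complex of $G=\langle x,y\mid xy^2x^{-1}=y^3\rangle$, and let $K$ be the complex of
\[
\langle x,y,x',y'\mid xy^2x^{-1}=y^3,\ x'y'^2x'^{-1}=y'^3,\ x=x',\ y^4=y'^4\rangle .
\]
Both $K$ and $L\vee S^2$ have fundamental group $G$ and Euler characteristic one, but they are not homotopy equivalent.
\end{thm}

\begin{proof}
Since $L$ is aspherical, $\pi_2(L\vee S^2)\cong\Z G$ is cyclic. By Lemma~\ref{double} and Theorem~\ref{main}, $\pi_2(K)$ is not.
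\end{proof}

\begin{thm}\label{trefoil}
For $i\geq0$ let $K_i$ be the complex of
\[
\langle x,y,x',y'\mid x^2=y^3,\ x'^2=y'^3,\ x^{2i+1}=x'^{2i+1},\ y^{3i+1}=y'^{3i+1}\rangle .
\]
Each $K_i$ has trefoil fundamental group and Euler characteristic one, and no two of the $K_i$ are homotopy equivalent.
\end{thm}

\begin{proof}
Lemma~\ref{double} gives $\pi_1(K_i)\cong T$, $\chi(K_i)=1$ and $\pi_2(K_i)\cong M_i$. Now apply Theorem~\ref{distinct}.
\end{proof}

In particular the $K_i$ represent infinitely many homotopy types, which is the answer given in \cite{HJ} to the question of Berridge and Dunwoody \cite{BD}.

\begin{thebibliography}{99}

\bibitem{Ar} V.\,A. Artamonov, \emph{Projective nonfree modules over group rings of solvable groups}, Mat. Sb. 116 (1981) 232--244.

\bibitem{BD} P.\,H. Berridge and M.\,J. Dunwoody, \emph{Non-free projective modules for torsion-free groups}, J. London Math. Soc. (2) 19 (1979) 433--436.

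\bibitem{Br} K.\,S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer (1982).

\bibitem{Du72} M.\,J. Dunwoody, \emph{Relation modules}, Bull. London Math. Soc. 4 (1972) 151--155.

\bibitem{Du76} M.\,J. Dunwoody, \emph{The homotopy type of a two-dimensional complex}, Bull. London Math. Soc. 8 (1976) 282--285.

\bibitem{Fox} R.\,H. Fox, \emph{Free differential calculus I. Derivation in the free group ring}, Ann. of Math. (2) 57 (1953) 547--560.

\bibitem{HJ} J. Harlander and J.\,A. Jensen, \emph{Exotic relation modules and homotopy types for certain 1--relator groups}, Algebr. Geom. Topol. 6 (2006) 2163--2173; arXiv:0906.5491.

\bibitem{Ly} R.\,C. Lyndon, \emph{Cohomology theory of groups with a single defining relation}, Ann. of Math. (2) 52 (1950) 650--665.

\bibitem{LS} R.\,C. Lyndon and P.\,E. Schupp, \emph{Combinatorial group theory}, Springer (1977).

\bibitem{Ni} J. Nicholson, \emph{Stably free modules and the unstable classification of 2-complexes}, arXiv:2108.02220.

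\bibitem{St} J.\,T. Stafford, \emph{Stably free, projective right ideals}, Compositio Math. 54 (1985) 63--78.

\bibitem{Th} W. Thomas, \emph{Geometric realisation over aspherical groups}, arXiv:2312.02948.

\end{thebibliography}

\end{document}
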